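\documentclass[11pt,reqno]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\Normal}{\mathcal{N}}
\newcommand{\ans}{\mathrm{ans}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Prv}[1]{\operatorname{Pr}_{#1}}
\DeclareMathOperator{\Exp}{E}

\title{A short proof of the query complexity of\\ source identification on the path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion starts at a hidden node of an $n$-node path and crosses each edge after an independent Gaussian delay of mean $1$ and variance $\sigma^2$. An algorithm tries to locate this node by asking other nodes for their arrival times. Lecomte, \'Odor and Thiran proved that, for constant $\sigma$, this takes $\Theta(n)$ non-adaptive queries but only $\Theta(\log\log n)$ adaptive ones, and they gave bounds for general $\sigma$. The hard part is the adaptive lower bound, which they obtained by following the posterior distribution of the source from one query to the next.

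We give a short proof of that bound which uses neither posteriors nor concentration. It consists of a telescoping sum of total variation distances and the pigeonhole principle. We also give short proofs of their other three bounds, with the full dependence on all parameters. The simpler arguments are slightly sharper: for fixed $\sigma$ and fixed success probability, the adaptive query complexity is $\log_2\log_2 n\pm O(1)$.
\end{abstract}

\section{Introduction}

An epidemic or a rumor that has spread through a network leaves an arrival time at every node. In source identification with time queries, which goes back to Pinto, Thiran and Vetterli~\cite{PTV}, one reads a few of these times and tries to infer where the process began; see~\cite{Zhan} for a recent survey of the wider area. Each reading has a cost, so it is natural to ask how many are needed, and how much is saved by choosing each one in the light of the previous ones.

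Lecomte, \'Odor and Thiran~\cite{LOT} studied these questions on the path with Gaussian delays (see also the thesis~\cite{Odor}). For constant variance, they showed that adaptivity lowers the number of queries from $\Theta(n)$ to $\Theta(\log\log n)$. Most of their work goes into the adaptive lower bound, and theirs is the only proof of it that we know. The obstacle is that the delays are sampled only once, so an algorithm learns about the noise as it searches. Their proof, in eight steps and four appendices, isolates a typical event on which the answers are concentrated, reduces the posterior of the source to a function of the two nearest answers, and shows by a differential inequality that this posterior is spread out. It then runs an induction that alternates between ``no query is close to the source'' and ``the posterior is spread out''.

In this paper we avoid conditioning on the algorithm's history altogether. Fix an interval $I$ in advance. However the algorithm adapts,
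\begin{center}
\emph{its first query inside $I$ is a function of the answers outside $I$.}
\end{center}
These outside answers have an explicit law that does not involve the algorithm, and a few lines show that they cannot locate a source in $I$ much more accurately than $\sqrt{|I|}$. Now cut the path into nested blocks whose lengths roughly square from one level to the next. The query that first enters the source's block at one level is unlikely to enter its block at the level below. So each of the roughly $\log_2\log_2 n$ levels costs a query.

The whole proof of the adaptive lower bound is Fact~\ref{fact:tv}, Lemma~\ref{lem:outside} and Section~\ref{sec:adaptive-lb}. The same lemma gives the non-adaptive lower bound at once. For the upper bounds we keep the strategies of~\cite{LOT}, namely evenly spaced queries and iterative refinement from the left, and we shorten their analysis.

\subsection{Related Work in Information Theory}

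Lemma~\ref{lem:outside} bounds a sum of maximum likelihoods. The logarithm of such a sum is known as maximal leakage, and it measures how much an observation helps in guessing a secret~\cite{BCP,IWK}. Inequality~\eqref{eq:count} below is an elementary instance of the known way to bound probabilities by this quantity~\cite{EGI}.

The closest precedent for the lemma is Claim~2 of~\cite{LOT}, which is used there for the non-adaptive lower bound only. That claim reduces to the two answers on either side of a segment, and integrates the maximum of their densities by means of a Gaussian envelope. We borrow both the reduction and the quantity. We bound the quantity by telescoping instead, which handles a whole interval up to its endpoints, and we show that it controls adaptive algorithms as well.

\subsection{Related Work in Theoretical Computer Science}

The same square-root phenomenon governs interpolation search, which finds a key in a sorted table of $n$ uniform random numbers with about $\log_2\log_2 n$ probes on average~\cite{PIA,YY}. Yao and Yao~\cite{YY} proved this to be optimal. Price and Woodruff~\cite{PW} proved an $\Omega(\log\log n)$ bound for adaptive sparse recovery by bounding the information gained in a round in terms of the current posterior. We use none of these results.

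\section{The model}\label{sec:model}

We work in the model of~\cite{LOT}. The path has nodes $1,\dots,n$ from left to right, where $n\ge3$. Its edges carry independent $\Normal(1,\sigma^2)$ weights, with $\sigma>0$, which are sampled once and independently of the \emph{source} $v^*$. The \emph{answer} $\ans(q)$ at a node $q$ is the sum of the weights between $v^*$ and $q$. Weights may be negative. Almost surely, $v^*$ is the only node with answer $0$.

An algorithm knows $n$ and $\sigma$, queries some nodes for their answers, and outputs a node. It \emph{succeeds} if the output is $v^*$. A \emph{non-adaptive} algorithm chooses all its queries before seeing any answer, while an \emph{adaptive} one may use earlier answers to choose each query. We write $\Prv{v}$ for probability over the weights when $v^*=v$.

In the lower bounds the source is uniform. We may therefore assume that the algorithm is deterministic, by fixing its random choices to values that do not decrease its success probability. An algorithm with no queries succeeds with probability $1/n$. As in~\cite{LOT}, the lower bounds also allow \emph{direction information}: each query may additionally reveal on which side of it the source lies.

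\section{Results and Discussion}

The four theorems below are numbered as in~\cite{LOT}, and each implies its counterpart there. Implied constants are absolute unless they carry a subscript.

\subsection{Non-Adaptive Setting}

\begin{theorem}\label{thm:na-ub}
Let $0<\delta<1/2$. Some deterministic non-adaptive algorithm with at most $\min(O(1+n\sigma^2\log(1/\delta)),n)$ queries succeeds with probability at least $1-\delta$ for every position of the source.
\end{theorem}

\begin{theorem}\label{thm:na-lb}
Suppose that a non-adaptive algorithm, possibly randomized and with direction information, finds a uniform source with probability at least $p>1/n$ using at most $k$ queries. Then
\[
k\ \ge\ \max\Bigl(1,\ \tfrac1{144}\,p^2n\min(\sigma^2,1)\Bigr).
\]
\end{theorem}

The lower bound stated in~\cite{LOT} is $\Omega(1+\min(p^3n\sigma^2,p^2n))$, so Theorem~\ref{thm:na-lb} gains a factor of $1/p$ for small $\sigma$.

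\subsection{Adaptive Setting}

To treat all variances together, let
\[
\rho:=\max(2,1/\sigma^2)\qquad\text{and}\qquad \Lambda:=\log_2(1+\log_\rho n).
\]
Then $\Lambda$ is within $1$ of $\log_2(1+\log_{1/\sigma}n)$ if $\sigma^2\le1/2$, and within $1$ of $\log_2\log_2 n$ if $\sigma^2\ge1/2$.

\begin{theorem}\label{thm:a-ub}
Let $0<\delta<1/2$. Some deterministic adaptive algorithm with at most
\[
\Lambda+O\bigl((1+\sigma^2)\log(1/\delta)\bigr)
\]
queries succeeds with probability at least $1-\delta$ for every position of the source.
\end{theorem}

\begin{theorem}\label{thm:a-lb}
Suppose that an adaptive algorithm, possibly randomized and with direction information, finds a uniform source with probability at least $p>1/n$ using at most $k$ queries. Then
\[
k\ \ge\ \max\bigl(1,\ \Lambda-\log_2\log_2(104/p)-3\bigr).
\]
In particular $k=\Omega_p(1+\Lambda)$, that is,
\[
k=\begin{cases}
\Omega_p\bigl(1+\log(1+\log_{1/\sigma}n)\bigr)&\text{if }\sigma^2\le1/2,\\
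\Omega_p(\log\log n)&\text{if }\sigma^2\ge1/2.
\end{cases}
\]
\end{theorem}

Theorem~\ref{thm:a-lb} does not need the hypothesis $n\ge\Theta_p(\max(\sigma^3,1))$ of~\cite{LOT}, and Theorem~\ref{thm:a-ub} has no $\polylog(\sigma)$ factor. For bounded $\sigma$ and a fixed success probability in $(0,1)$, the two theorems differ by an additive constant.

\section{Preliminaries}

Let $S_d\sim\Normal(d,d\sigma^2)$ be the sum of the first $d$ terms of a sequence of independent $\Normal(1,\sigma^2)$ variables. We need two standard facts about these sums, the first for the upper bounds and the second for the lower bounds.

\begin{fact}\label{fact:max}
For all real $N,x>0$, we have $\Pr\bigl[\max_{0\le d\le N}|S_d-d|\ge x\bigr]\le2e^{-x^2/(2N\sigma^2)}$.
\end{fact}

\begin{proof}
Doob's inequality states that $\Pr[\max_{d\le m}M_d\ge t]\le\Exp[M_m]/t$ for a nonnegative submartingale $M$. Applied to $M_d=e^{\pm\theta(S_d-d)}$ with $\theta>0$, it bounds each of the two tails by $e^{-\theta x+\theta^2N\sigma^2/2}$. Take $\theta=x/(N\sigma^2)$.
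\end{proof}

Write $\TV(X,Y):=\sup_A|\Pr[X\in A]-\Pr[Y\in A]|$ for total variation distance. It is subadditive over independent coordinates, and it does not increase when the same randomized map is applied to $X$ and $Y$. For finitely valued variables it equals $\sum_z(\Pr[Y=z]-\Pr[X=z])^+$, where $x^+:=\max(x,0)$. From now on, let
\[
\kappa:=1+1/\sigma .
\]

\begin{fact}\label{fact:tv}
For every $d\ge1$, we have $\TV(S_d,S_{d+1})\le\kappa/(2\sqrt d)$.
\end{fact}

\begin{proof}
For a constant $t$, the densities of $S_d$ and $S_d+t$ cross halfway between their means, so
\[
\TV(S_d,S_d+t)=\Pr\bigl[|S_d-d|\le|t|/2\bigr]\le\frac{|t|}{\sigma\sqrt{2\pi d}}\le\frac{|t|}{2\sigma\sqrt d}.
\]
Now average over $t=S_{d+1}-S_d$, which is independent of $S_d$ and satisfies $\Exp|t|\le1+\sigma$.
\end{proof}

\section{Proofs for the Non-Adaptive Setting}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:na-ub}]
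Let $\lambda:=\ln(4/\delta)$ and $h:=\lfloor1/(32\sigma^2\lambda)\rfloor$. If $h=0$, query all $n\le32n\sigma^2\lambda$ nodes and output the one with answer $0$. Otherwise query the nodes $1,1+h,1+2h,\dots$, of which there are $\lceil n/h\rceil\le\min(1+64n\sigma^2\lambda,n)$. Take the leftmost query node $q$ with $\ans(q)<h-1/2$ and output the node nearest to $q+\ans(q)$. (If there is no such $q$, output any node.)

Let $q_1>q_2>\cdots$ be the query nodes that are at most $v^*$, and let $d_j:=v^*-q_j$. Then $(j-1)h\le d_j\le jh-1$. By Fact~\ref{fact:max}, we have $|\ans(q_j)-d_j|<j/4$ for all $j$, except with probability at most
\[
\sum_{j\ge1}2e^{-j/(32h\sigma^2)}\le\sum_{j\ge1}2(\delta/4)^j\le\delta .
\]
When these inequalities hold, $\ans(q_1)<h-1/2$, whereas $\ans(q_j)>(j-1)h-j/4\ge h-1/2$ for $j\ge2$. So the algorithm picks $q=q_1$, and $q_1+\ans(q_1)$ is within $1/4$ of $v^*$.
\end{proof}

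\subsection{Lower Bound}

The following lemma limits what can be learned about a source in an interval from outside that interval.

\begin{lemma}\label{lem:outside}
Let $I$ be an interval of nodes, and let $Z$ be a finitely valued function of the answers at the nodes outside $I$. Then
\[
\sum_z\max_{v\in I}\Prv{v}[Z=z]\ \le\ 3\kappa\sqrt{|I|}.
\]
\end{lemma}

The directions reported outside $I$ are the same for all sources in $I$, so $Z$ may depend on them too.

\begin{proof}
Write $I=\{a+1,\dots,a+L\}$. Lengthening the path if necessary, assume that the nodes $a$ and $a+L+1$ exist. When the source is $a+d$, the answers at these two nodes are independent and distributed as $S_d$ and $S_{L+1-d}$. Every other answer outside $I$ is obtained from one of these two by adding weights that lie beyond them. Hence $Z$ is a randomized function of this pair of answers, and the function is the same for all sources in $I$.

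Let $f_d(z):=\Prv{a+d}[Z=z]$. For $1\le d<L$, Fact~\ref{fact:tv} gives
\[
\sum_z\bigl(f_{d+1}(z)-f_d(z)\bigr)^+\le\TV(S_d,S_{d+1})+\TV(S_{L+1-d},S_{L-d})\le\frac{\kappa}{2\sqrt d}+\frac{\kappa}{2\sqrt{L-d}} .
\]
The maximum of a sequence is at most its first term plus the sum of its upward steps. Therefore
\[
\sum_z\max_d f_d(z)\le\sum_z\Bigl(f_1(z)+\sum_{d=1}^{L-1}\bigl(f_{d+1}(z)-f_d(z)\bigr)^+\Bigr)\le1+\sum_{d=1}^{L-1}\frac{\kappa}{\sqrt d}\le3\kappa\sqrt L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:na-lb}]
We have $k\ge1$ because $p>1/n$, and we may assume $k\le n$. The nodes that are not queried form at most $k+1$ intervals $I$. For each of them, the output $Z$ is a function of the answers outside $I$. By Lemma~\ref{lem:outside} and the Cauchy--Schwarz inequality,
\[
pn\le\sum_{v=1}^n\Prv{v}[Z=v]\le k+\sum_I3\kappa\sqrt{|I|}\le k+3\kappa\sqrt{(k+1)n}\le6\kappa\sqrt{kn}.
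\]
Thus $k\ge p^2n/(36\kappa^2)$, and the theorem follows from $\kappa\le2/\min(\sigma,1)$.
\end{proof}

\section{Proofs for the Adaptive Setting}

\subsection{Upper Bound}

We fix the lengths of the successive search intervals in advance, so that there is no recurrence to estimate.

\begin{proof}[Proof of Theorem~\ref{thm:a-ub}]
Let $\lambda:=\ln(4/\delta)$, $m:=\lceil\Lambda\rceil$ and $N_i:=2^{i+4}\sigma^2\lambda\,\rho^{2^i}$. Then $N_m\ge\sigma^2\rho n\ge n$ and $N_0=16\lambda\max(2\sigma^2,1)$. The answers at $v^*,v^*-1,\dots$ are jointly distributed as $S_0,S_1,\dots$. So, by Fact~\ref{fact:max},
\begin{equation}\label{eq:good}
|q+\ans(q)-v^*|\le N_i/2\quad\text{for all $i\ge0$ and all nodes $q$ with }0\le v^*-q\le N_{i+1},
\end{equation}
except with probability at most $\sum_{i\ge0}2e^{-N_i^2/(8\sigma^2N_{i+1})}=\sum_{i\ge0}2(\delta/4)^{2^i}\le\delta$.

Start with $q=1$, so that $0\le v^*-q\le N_m$. For $i=m-1,\dots,0$, query $q$ and replace it by $\lceil q+\ans(q)-N_i/2\rceil$, moved to the nearest end of the path if it falls outside. If \eqref{eq:good} holds, this step turns the guarantee $0\le v^*-q\le N_{i+1}$ into $0\le v^*-q\le N_i$. Finally, query all nodes in $[q,q+N_0]$ and output the one with answer $0$. At most $m+N_0+1$ queries are used.
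\end{proof}

\subsection{Lower Bound}\label{sec:adaptive-lb}

\begin{proof}[Proof of Theorem~\ref{thm:a-lb}]
Again $k\ge1$ because $p>1/n$. As in~\cite{LOT}, we count the output as one more query, so that a successful run queries $v^*$ within $k+1$ steps.

\medskip\noindent\emph{Nested blocks.} Let $c:=\lceil12\kappa/p\rceil$, and define
\[
L_0:=1,\qquad L_{i+1}:=(2^icL_i)^2 .
\]
We will show that $n<L_{k+1}$. Suppose instead that $n\ge L_{k+1}$. For each $i\le k+1$, cut the path from left to right into \emph{level-$i$ blocks} of $L_i$ nodes, the last one possibly shorter. There are at most $2n/L_i$ of them. Let $B_i(v)$ be the one containing $v$. Since $L_i$ divides $L_{i+1}$,
\[
\{v\}=B_0(v)\subseteq B_1(v)\subseteq\dots\subseteq B_{k+1}(v).
\]

\medskip\noindent\emph{Success requires a jump.} For $0\le i\le k$, let $J_i$ be the event that the algorithm queries a node of $B_{i+1}(v^*)$ and the first such query already lies in $B_i(v^*)$. A successful run enters all $k+2$ blocks $B_i(v^*)$ within $k+1$ steps. So it enters two consecutive ones at the same step, and some $J_i$ occurs.

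\medskip\noindent\emph{Jumps are unlikely.} Fix a level-$(i+1)$ block $I$. Let $Z$ be the first node of $I$ that the algorithm queries, with $Z:=\bot$ if there is none. All earlier queries lie outside $I$, so $Z$ is a function of the answers outside $I$. Since $z\in B_i(v)$ is equivalent to $v\in B_i(z)$, Lemma~\ref{lem:outside} gives
\begin{equation}\label{eq:count}
\sum_{v\in I}\Prv{v}[J_i]=\sum_{z\in I}\ \sum_{v\in B_i(z)}\Prv{v}[Z=z]\le L_i\sum_{z\in I}\max_{v\in I}\Prv{v}[Z=z]\le3\kappa L_i\sqrt{L_{i+1}} .
\end{equation}
Summing over the at most $2n/L_{i+1}$ blocks $I$ and dividing by $n$, we get
\[
\Pr[J_i]\le\frac{6\kappa L_i}{\sqrt{L_{i+1}}}=\frac{6\kappa}{2^ic}\le\frac{p}{2^{i+1}} .
\]
The success probability is then at most $\sum_{i=0}^k p/2^{i+1}<p$, a contradiction. Hence $n<L_{k+1}$.

\medskip\noindent\emph{Counting the levels.} The sequence $4^{i+1}c^2L_i$ starts at $(2c)^2$ and is squared at each step, so
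\begin{equation}\label{eq:final}
n<L_{k+1}\le(2c)^{2^{k+2}}\le(26\kappa/p)^{2^{k+2}} .
\end{equation}
Since $\kappa\le2\rho$ and $\rho\ge2$, we have $\log_\rho(26\kappa/p)\le\log_2(104/p)$. Therefore
\[
2^\Lambda=1+\log_\rho n\le2^{k+3}\log_2(104/p),
\]
and taking logarithms finishes the proof.
\end{proof}

\section{Conclusion and Future Work}

Both lower bounds of~\cite{LOT} follow from one estimate on a fixed interval. In the non-adaptive setting it is applied to the output of the algorithm, and in the adaptive setting to its first query in the interval. The Gaussian assumption enters this estimate only through Fact~\ref{fact:tv}; see Appendix~\ref{app:other}.

We have not closed the gap left in~\cite{LOT} for large variance: Theorems~\ref{thm:a-ub} and~\ref{thm:a-lb} stop matching when $\sigma^2$ grows faster than $\log\log n$. It would also be interesting to treat other graphs. In any graph, the first query in a fixed set of nodes is a function of the answers outside that set, so the task is to find nested partitions that satisfy an analogue of Lemma~\ref{lem:outside}.

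\appendix
\section{Other edge-delay distributions}\label{app:other}

An extension to non-Gaussian delays, through tail bounds and local limit theorems, is sketched in~\cite{LOT}. For the lower bounds, our proofs need only that the weights are independent and identically distributed, and that $\TV(S_d,S_{d+1})\le\kappa/(2\sqrt d)$ for some $\kappa\ge1$ and all $d\ge1$. Under this hypothesis they give, unchanged, $k\ge p^2n/(36\kappa^2)$ in the non-adaptive setting and \eqref{eq:final} in the adaptive setting.

For example, take exponential delays of mean $1$. The densities of $S_d$ and $S_{d+1}$ cross only at $d$, so by Stirling's bound
\[
\TV(S_d,S_{d+1})=\Pr[S_d\le d<S_{d+1}]=\frac{e^{-d}d^d}{d!}\le\frac1{\sqrt{2\pi d}} .
\]
The hypothesis holds with $\kappa=1$. Thus $\Omega(p^2n)$ non-adaptive queries, or $\log_2\log_2n-O_p(1)$ adaptive queries, are necessary.

\end{document}
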